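\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}

\title{Multilateral matrix inversion with arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlosser extracted three multilateral matrix inverses from $A_r$ and $C_r$
extensions of Bailey's ${}_6\psi_6$ summation. We show that they come from
one inversion theorem, which involves $r+1$ arbitrary summable sequences of
vectors in general position in $\C^r$ and a parameter $\tau$. It is a
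multilateral form of Krattenthaler's matrix inverse. One orthogonality
relation holds for every regular $\tau$. The other holds for almost every
$\tau$ if the sequences are $p$-summable for some $p<2/r$, and the exponent
$2/r$ cannot be increased. As applications we obtain infinite families of
explicit inverses. In particular, once a missing factor is restored,
Schlosser's $C_r/D_r$ left-inverse is a two-sided inverse for all $r$.
\end{abstract}

\maketitle

\section{Introduction}

Krattenthaler \cite{K} proved that, for arbitrary sequences $(a_t)$ and
$(c_t)$, the lower-triangular matrices
\begin{equation}\label{kr}
f_{nk}=\frac{\prod_{t=k}^{n-1}(a_t-c_k)}{\prod_{t=k+1}^n(c_t-c_k)},\qquad
g_{kl}=\frac{a_l-c_l}{a_k-c_k}\,
\frac{\prod_{t=l+1}^k(a_t-c_k)}{\prod_{t=l}^{k-1}(c_t-c_k)}
\end{equation}
are mutually inverse. Multidimensional and elliptic extensions, still
triangular and still containing arbitrary sequences, were given by
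Schlosser \cite{S1} and by Rosengren and Schlosser \cite{RS}.

For matrices that are not triangular the theory is less developed.
Schlosser \cite{S2} obtained a bilateral inverse from Bailey's ${}_6\psi_6$
summation. In \cite{S3} he extended it to two $A_r$ inverses and a
$C_r/D_r$ left-inverse, and reported that the last one is not a
right-inverse when $r>1$. Further examples, built from gamma functions,
appear in \cite{S4}. Each of these results is read off from a particular
summation formula and has finitely many parameters.

Our main result, Theorem~\ref{main}, is a multilateral inverse with the
freedom of \eqref{kr}. We start from $r+1$ doubly infinite sequences of
affine functions on $\C^r$, with products $E_0,\dots,E_r$. One index of our
matrices runs through $\Z^r$ and the other through a fibre of the map
$(E_1/E_0,\dots,E_r/E_0)$. The fibre over $0$ gives triangular inverses.
If the $E_i$ are theta functions, all generic fibres are explicit and we
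recover the three inverses of \cite{S3}, with no use of a ${}_6\psi_6$
summation. The $C_r/D_r$ pair then turns out to be two-sided: the failure
observed in \cite{S3} is caused by a missing factor. The inverses of
\cite{S4} do not satisfy our summability condition and are not covered.

Several of the ingredients are classical. For $r=1$,
Proposition~\ref{cd} is a familiar telescoping sum (see \cite{BM}), and
telescoping was already linked to bilateral inversion in \cite{S2}.
If $r=1$ and $E_1/E_0$ is a Blaschke product, our matrices are in essence
the transition matrices between the Takenaka--Malmquist basis and a Clark
basis of a model space \cite{Cl,GaR}. Lemma~\ref{fin} is of Euler--Jacobi
type. Counting solutions of transcendental systems on average goes back to
work on the transcendental B\'ezout problem, such as \cite{Ca}.

Section~\ref{pre} collects notation and the facts we quote. The general
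inversion is proved in Section~\ref{inv}, and Section~\ref{ex} contains the
explicit inverses. In the Appendix we construct a divergent example, which
shows that the exponent in Theorem~\ref{main} cannot be increased.

\section{Preliminaries}\label{pre}

\subsection{Products and theta functions}

We use the convention $\prod_{t=a}^b=1/\prod_{t=b+1}^{a-1}$ for $b<a$.
For $0<|q|<1$ put $(a)_k=\prod_{t=0}^{k-1}(1-aq^t)$ and
$(a,b)_k=(a)_k(b)_k$, and let
\[
\vartheta(x)=(qx,q/x)_\infty,\qquad \theta(x)=(1-x)\vartheta(x),\qquad
[y,z]=y^{-1}\theta(yz)\theta(y/z).
\]
Weierstrass' addition formula (see \cite[Sec.~2.1]{RS}) reads
$[y,z][a,b]=[y,a][z,b]-[y,b][z,a]$. Fixing $a$ and $b$, we get functions
$\mu$ and $\xi$ with
\begin{equation}\label{wei}
[y,z]=\mu(y)\mu(z)\big(\xi(y)-\xi(z)\big).
\end{equation}
With $Y=y_0\cdots y_r$ and $Z=z_0\cdots z_r$, Frobenius' determinant
\cite{F} is
\begin{equation}\label{fro}
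\det_{0\le i,j\le r}\frac{\theta(ty_iz_j)}{\theta(y_iz_j)}
=\theta(t)^r\,\theta(tYZ)\,
\frac{\prod_{i<j}y_jz_j\theta(y_i/y_j)\theta(z_i/z_j)}
{\prod_{i,j}\theta(y_iz_j)}.
\end{equation}

\subsection{Several complex variables}

Lebesgue measure is denoted by $dV$. We need three standard facts.

(a) The trace (sum over the fibres) of a holomorphic form of top degree
under a proper finite surjective holomorphic map of complex manifolds is
holomorphic. Indeed, off the branch locus it is holomorphic, and it is
locally square integrable.

(b) The Chern--Levine--Nirenberg inequality \cite{CLN}: if $\psi$ is smooth
and plurisubharmonic on the unit polydisc of $\C^r$, then
\[
\int_{\max_a|x_a|\le1/e}(dd^c\psi)^r\le C_r\sup|\psi|^r.
\]

(c) Rouch\'e's theorem: let $F,G$ be $\C^r$-valued and holomorphic near a
closed polydisc in $\C^r$, with $\|G\|<\|F\|$ on its boundary. If $F$ has a
zero in the polydisc, then so does $F+G$.

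\section{Multidimensional matrix inversions}\label{inv}

Let $\Lambda=\{\bn=(n_0,\dots,n_r)\in\Z^{r+1}:n_0+\dots+n_r=0\}$, which we
identify with $\Z^r$ by dropping $n_0$. For $0\le i\le r$ and $t\in\Z$ let
$\alpha_{it}\in\C^r$ be a row vector, and put
\[
L_{it}(u)=1+\alpha_{it}\cdot u,\qquad u\in\C^r.
\]
We call the $L_{it}$ \emph{forms}. Given $0<p\le1$, we assume:
\begin{itemize}
\item[(G)] any $r+1$ of the functions $1$ and $L_{it}$ are linearly
independent;
\item[(S$_p$)] $\sum_{i,t}|\alpha_{it}|^p<\infty$.
\end{itemize}
The products $E_i=\prod_{t\in\Z}L_{it}$ are then entire, and by (G) they
have no common zero. Write $E=(E_0,\dots,E_r)$ and
$w=(E_1/E_0,\dots,E_r/E_0)$, and let
\begin{gather*}
D_\bn=\det_{0\le i\le r}(1,\alpha_{in_i}),\\
K=\det_{1\le i,j\le r}\frac{\partial\log w_i}{\partial u_j}
=\det_{0\le i\le r}(1,\nabla\log E_i).
\end{gather*}
For $\tau\in(\C^*)^r$ put $N_\tau=\{u\in\C^r:w(u)=\tau\}$. No form vanishes
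at a point of $N_\tau$. We call $\tau$ \emph{regular} if $K$ has no zero on
$N_\tau$. By Sard's theorem almost every $\tau$ is regular.

\begin{Theorem}[A multilateral matrix inverse with arbitrary sequences]
\label{main}
Assume {\rm(G)} and {\rm(S$_p$)}, where $0<p\le1$. For regular $\tau$,
$u\in N_\tau$ and $\bn,\bl\in\Lambda$, let
\begin{equation}\label{fg}
f_{\bn u}=\frac{D_\bn}{K(u)\prod_{i=0}^r\prod_{t=0}^{n_i}L_{it}(u)},\qquad
g_{u\bl}=\prod_{i=0}^r\prod_{t=0}^{l_i-1}L_{it}(u).
\end{equation}
\begin{enumerate}
\item[(i)] For every regular $\tau$ and all $u,v\in N_\tau$,
\begin{equation}\label{GF}
\sum_{\bn\in\Lambda}g_{u\bn}f_{\bn v}=\delta_{uv}.
\end{equation}
\item[(ii)] If $p<2/r$, then for almost every $\tau$ and all
$\bn,\bl\in\Lambda$,
\begin{equation}\label{FG}
\sum_{u\in N_\tau}f_{\bn u}g_{u\bl}=\delta_{\bn\bl}.
\end{equation}
\item[(iii)] If $p>2/r$, there is a family satisfying {\rm(G)} and
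{\rm(S$_p$)} with $\sum_{u\in N_\tau}|f_{\mathbf0u}g_{u\mathbf0}|=\infty$
for every regular $\tau$.
\end{enumerate}
The series in {\rm(i)} and {\rm(ii)} converge absolutely.
\end{Theorem}

\begin{Remark}\rm
For $r=1$, part (ii) needs only absolute convergence of the products, and
by (iii) this is not enough for $r\ge3$. We have not decided the endpoint
$p=2/r$, $r\ge2$.

The words ``almost every'' cannot be replaced by ``every regular''. Take
$r=1$, $E_0=\prod_{j\ge0}(1-2^{-j}u)$ and $E_1=1-\tau+\tau E_0$ with generic
$\tau$. By Hadamard's theorem $E_1$ is a product of forms, (G) and (S$_p$)
hold, and $N_\tau$ is empty.
\end{Remark}

Multiplying the forms by nonzero constants (and the rows of $D_\bn$ with
them) multiplies $g_{u\bl}$ by some $c_\bl$ and divides $f_{\bn u}$ by
$c_\bn$. So the normalization $L_{it}(0)=1$ plays no role in \eqref{fg}.

We prove (i) and (ii) in this section and (iii) in the Appendix. Put
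\[
\Phi_\bn=\prod_{i=0}^r\prod_{t<n_i}L_{it},\qquad
\Psi_\bn=\prod_{i=0}^r\prod_{t>n_i}L_{it}.
\]

\begin{Proposition}[A Christoffel--Darboux formula]\label{cd}
Assume {\rm(S$_1$)}, and let $u,v\in\C^r$. Put
$p_i(n)=\prod_{t<n}L_{it}(u)\prod_{t>n}L_{it}(v)$ and
$B_i=\sum_{n\in\Z}p_i(n)\alpha_{in}$. Then, with absolute convergence,
\begin{equation}\label{cdgl}
\sum_{\bn\in\Lambda}D_\bn\Phi_\bn(u)\Psi_\bn(v)
=\det_{0\le i\le r}\big(E_i(u),B_i\big).
\end{equation}
The right-hand side is $\det(E_i(u),\nabla E_i(u))$ if $u=v$. It vanishes
if $u\ne v$ and $E(v)=\lambda E(u)$ for some $\lambda\in\C$.
\end{Proposition}

\begin{proof}
The $p_i(n)$ are bounded, and
$|D_\bn|\le\sum_j\prod_{i\ne j}|\alpha_{in_i}|$. Any $r$ coordinates of
$\bn$ are free, so the series converges absolutely and locally uniformly.
Let $Q_i(n)=p_i(n)L_{in}(u)$. Then
\[
Q_i(n-1)=p_i(n)L_{in}(v),\qquad Q_i(+\infty)=E_i(u),\qquad
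Q_i(-\infty)=E_i(v).
\]
Telescoping gives
\begin{equation}\label{hef}
B_i\cdot(u-v)=E_i(u)-E_i(v).
\end{equation}

By continuity we may assume $u\ne v$. A linear change of coordinates
multiplies both sides of \eqref{cdgl} by the same constant, so let
$u-v=(1,0,\dots,0)$. A prime will denote deletion of the first coordinate.
By column operations the summand is
\[
\det_{0\le i\le r}\big(Q_i(n_i),\;Q_i(n_i)-Q_i(n_i-1),\;
p_i(n_i)\alpha_{in_i}'\big).
\]
Expand along the first two columns. The minor in rows $i<j$ is
\[
Q_i(n_i-1)Q_j(n_j)-Q_i(n_i)Q_j(n_j-1)
=O\big(|\alpha_{in_i}|+|\alpha_{jn_j}|\big),
\]
so each term of the expansion is absolutely summable. If the other indices
are fixed, then $n_i+n_j$ is fixed, and the sum of this minor telescopes to
$E_i(v)E_j(u)-E_i(u)E_j(v)$. This value does not depend on the other
indices, which can now be summed freely. The result is the Laplace
expansion of $\det(E_i(u),E_i(u)-E_i(v),B_i')$. By \eqref{hef}, this proves
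\eqref{cdgl}.

If $u=v$, then $B_i=\nabla E_i(u)$. If $E(v)=\lambda E(u)$, then by
\eqref{hef} the matrix in \eqref{cdgl} annihilates the vector
$(\lambda-1,u-v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
The left-hand side of \eqref{GF} is the series \eqref{cdgl} divided by
$K(v)\Phi_{\mathbf0}(u)\Psi_{\mathbf0}(v)\prod_iL_{i0}(v)$. For $u=v$ this
divisor is $K\prod_iE_i=\det(E_i,\nabla E_i)$. Now apply
Proposition~\ref{cd}.
\end{proof}

For (ii), fix $\bn,\bl\in\Lambda$ and put
\[
R=\prod_{i=0}^r\prod_{t=n_i+1}^{l_i-1}L_{it},\qquad\text{so that}\qquad
f_{\bn u}g_{u\bl}=D_\bn\frac{R(u)}{K(u)}.
\]
The denominator of $R$ consists of the forms $L_{it}$ with
$l_i\le t\le n_i$, which we call \emph{polar}. It has $r+1$ more factors
than the numerator. For $N\ge\max_i\max(|n_i|,|l_i|)$, the
\emph{truncated system} is obtained by replacing $E_i$ with
$P_i=\prod_{|t|\le N}L_{it}$ in the definitions of $w$, $K$ and $N_\tau$.

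\begin{Lemma}\label{fin}
For a truncated system,
$\sum_{u\in N_\tau}R(u)/K(u)=\delta_{\bn\bl}/D_\bn$ for almost every $\tau$.
\end{Lemma}

\begin{proof}
We have $R/K=H/J$, where $J=\det(P_i,\nabla P_i)$ and
\[
H=\prod_{i=0}^r\Big(\prod_{t=-N}^{l_i-1}L_{it}\prod_{t=n_i+1}^NL_{it}\Big).
\]
By (G), $P=(P_0:\dots:P_r)$ defines a finite surjective map
$\mathbb P^r\to\mathbb P^r$. The $P_i$ have degree $d=2N+1$, and $H$ has
degree $(r+1)(d-1)$. Hence $H\,du/P_j^{r+1}$, where
$du=du_1\wedge\dots\wedge du_r$, is holomorphic on the preimage of the
$j$th standard chart, including at infinity. The standard $r$-form of that
chart pulls back to $\pm J\,du/P_j^{r+1}$. By fact (a), the sum of $H/J$
over the fibres of $P$ extends holomorphically to $\mathbb P^r$, so it is
constant.

We evaluate it at the $j$th coordinate point of $\mathbb P^r$. By (G), the
fibre consists of the $d^r$ simple points of $\C^r$ given by $L_{ik_i}=0$
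for $i\ne j$, where $|k_i|\le N$. At such a point $H$ vanishes unless
$l_i\le k_i\le n_i$ for all $i\ne j$.

If $\bn\ne\bl$, then $n_i<l_i$ for some $i$. Taking $j\ne i$ shows that the
constant is $0$. If $\bn=\bl$, only the point with $k_i=n_i$ contributes.
There the $i$th row of $J$, for $i\ne j$, is
$(P_i/L_{in_i})(0,\alpha_{in_i})$. Expansion along the first column gives
$J=H\det(L_{in_i},\alpha_{in_i})=HD_\bn$.
\end{proof}

To let $N\to\infty$, we need to control the distant points of the fibres.

\begin{Lemma}\label{est}
Let $\Omega\subset(\C^*)^r$ be compact, and let
$X=\{u:\rho\le|u|\le2\rho,\ w(u)\in\Omega\}$. For all large $\rho$,
\[
\int_X|RK|\,dV\le C\rho^{rp/2-1}(\log\rho)^{2r}.
\]
This holds uniformly for the given system and all its truncations.
\end{Lemma}

\begin{proof}
The positive constants $c,C$ below do not depend on $\rho$, on $N$, or on
the parameter $s$. Put $T=\rho^p$. Since $\log(1+x)\le x^p/p$, any product
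of distinct forms has modulus at most $e^{CT}$ for $|u|=O(\rho)$.

By (G), any $r$ of the vectors $\alpha_{it}$ are independent. So at each
point of $X$, all polar forms except the $r-1$ smallest have modulus at
least $c\rho$. Splitting $X$ into finitely many parts, we may assume that
\[
|R|\le C\rho^{-2}|\lambda_1\cdots\lambda_{r-1}|^{-1}\quad\text{on }X,
\]
where $\lambda_1,\dots,\lambda_{r-1}$ are fixed polar forms. Choose one more
polar form $\lambda_r$. We use the coordinates $x_a=\lambda_a/M\rho$, with
the constant $M$ so large that $|x_a|\le1/e$ on $X$.

Let $s\ge s_0=T\log^2\rho$, and put $X(s)=\{u\in X:\|E(u)\|\ge e^{-s}\}$.
On $X$ we have $|E_i|\ge c\|E\|$ for all $i$. Each $\lambda_a$ is a factor
of some $E_i$, with cofactor at most $e^{CT}$. Hence
\begin{equation}\label{low}
|\lambda_a|\ge|x_a|\ge e^{-2s}\quad\text{on }X(s).
\end{equation}

\emph{Step 1.} We claim that, for positive integers $m_1,\dots,m_r$,
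\begin{equation}\label{count}
\int_{X(s)\cap\{|x_a|\le e^{-m_a}\text{ for all }a\}}|K|^2\,dV
\le\frac{Cs^r}{m_1\cdots m_r}.
\end{equation}
The measure $|K|^2dV$ is the pullback by $w$ of
$d\nu=|\tau_1\cdots\tau_r|^{-2}dV(\tau)$. On $\Omega$, $\nu$ is at most a
constant times the Fubini--Study volume. Thus
$|K|^2dV\le C(dd^c\log\|E\|^2)^r$ on $X$.

The function $\psi=\log(\|E\|^2+e^{-2s})$ is smooth and plurisubharmonic,
and $|\psi|\le3s$ on the unit polydisc in $x$. It is a convex function of
$\log\|E\|^2$, with derivative at least $1/2$ on $X(s)$. So
$dd^c\psi\ge\frac12dd^c\log\|E\|^2$ there. Apply fact (b) to the pullback of
$\psi$ under $x_a=\zeta_a^{m_a}$. This map covers $\{|x_a|\le e^{-m_a}\}$
exactly $m_1\cdots m_r$ times by $\{|\zeta_a|\le1/e\}$, which proves
\eqref{count}.

\emph{Step 2.} By \eqref{low}, $X(s_0)$ is covered by $O(\log^{r-1}\rho)$
sets
\[
e^{-2m_a}\le|x_a|\le e^{-m_a}\quad(a<r),\qquad |x_r|\le1/e,
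\]
where the $m_a$ are powers of $2$. The integral of $|R|^2$ over the part of
$X$ in such a set is at most $C\rho^{-2}m_1\cdots m_{r-1}$. By
\eqref{count} with $m_r=1$ and the Cauchy--Schwarz inequality, each set
contributes at most $C\rho^{-1}s_0^{r/2}$ to the integral of $|RK|$ over
$X(s_0)$. This integral therefore obeys the required bound.

\emph{Step 3.} It remains to treat the sets $X'=X(2s)\setminus X(s)$, where
$s=2^js_0$, $j\ge0$. Call a form \emph{large} if
$|\alpha_{it}|\ge1/(4\rho)$. There are at most $CT$ large forms. For any
other form, $\log|L_{it}|\ge-2(2\rho|\alpha_{it}|)^p$ on $X$, so any
product of those has modulus at least $e^{-CT}$. Since $|E_i|<e^{-s}$ on
$X'$, at each point of $X'$ every $E_i$ has a large factor of modulus at
most $\delta=e^{-cs/T}$.

For each $A\subset\{1,\dots,r-1\}$ choose a point at which the $\lambda_a$,
$a\in A$, vanish and no other form does. This is possible by (G). As
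$L_{it}\to1$ locally uniformly, the other forms have modulus at least some
fixed $\eta>0$ on a small ball about that point. Fix $\varepsilon>0$ such
that, for every $A$, each subspace
\begin{equation}\label{slice}
\{\lambda_a=v_a\text{ for }a\in A\},\qquad |v_a|\le\varepsilon,
\end{equation}
meets the corresponding ball.

Given $u\in X'$, let $A=\{a<r:|\lambda_a(u)|\le\varepsilon\}$. Then
$|R(u)|\le C\prod_{a\in A}|\lambda_a(u)|^{-1}$. Some $E_i$ contains none of
the $\lambda_a$, $a\in A$, so $|L(u)|\le\delta$ for a large form $L$
different from them. The subspace \eqref{slice} through $u$ contains a
point within distance $3\rho$ of $u$ where $|L|\ge\eta$. Hence the gradient
of $L$ along this subspace is at least $c/\rho$, and the set
$\{|L|\le\delta,\ |u|\le2\rho\}$ has measure at most $\rho^C\delta^2$ in
the subspace. By \eqref{low} we need only integrate over
$e^{-4s}\le|v_a|\le\varepsilon$. Doing so and summing over $A$ and $L$
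gives
\[
\int_{X'}|R|^2\,dV\le\rho^Cs^r\delta^2.
\]
By \eqref{count}, $\int_{X'}|K|^2dV\le Cs^r$. Thus $X'$ contributes at most
$\rho^Cs^re^{-cs/T}$, and the sum of these bounds over $s=2^jT\log^2\rho$
is $O(1/\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\chi$ be continuous with compact support $\Omega\subset(\C^*)^r$. With
$\nu$ as above, the change of variables formula gives
\begin{equation}\label{area}
\int\chi(\tau)\sum_{u\in N_\tau}\frac{R(u)}{K(u)}\,d\nu(\tau)
=\int_{\C^r}\chi(w)R\overline K\,dV,
\end{equation}
provided the right-hand side converges absolutely. In that case the inner
series converges absolutely for almost every $\tau$ with $\chi(\tau)\ne0$.

On a fixed ball, $w\in\Omega$ forces all $|E_i|$ to be bounded below. The
same holds for the truncations, uniformly for large $N$. So on the ball the
integrands on the right of \eqref{area} are uniformly bounded, and those of
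the truncated systems converge to that of the given system. Since $rp<2$,
Lemma~\ref{est}, summed over dyadic $\rho$, shows that the integrals of
their absolute values outside a large ball are uniformly small.

Hence the right-hand side of \eqref{area} converges absolutely and is the
limit of its truncated versions. By Lemma~\ref{fin} each of these equals
$\delta_{\bn\bl}D_\bn^{-1}\int\chi\,d\nu$. As $\chi$ is arbitrary and
$\Lambda$ is countable, (ii) follows.
\end{proof}

Over $\tau=0$ all sums are finite, and no summability is needed.

\begin{Corollary}[A lower-triangular matrix inverse]\label{tri}
Let $L_{it}$, $0\le i\le r$, $t\in\Z$, be linear functionals on $\C^{r+1}$,
any $r+1$ of them independent. Let $D_\bn=\det(L_{0n_0},\dots,L_{rn_r})$,
and let $u_\bk\ne0$ be a common zero of $L_{1k_1},\dots,L_{rk_r}$. Then the
lower-triangular matrices
\[
f_{\bn\bk}=\frac{D_\bn}{D_\bk}\,
\frac{\prod_{t=n_0+1}^{k_0}L_{0t}(u_\bk)}
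{\prod_{i=1}^r\prod_{t=k_i+1}^{n_i}L_{it}(u_\bk)},\qquad
g_{\bk\bl}=\frac{\prod_{t=k_0}^{l_0-1}L_{0t}(u_\bk)}
{\prod_{i=1}^r\prod_{t=l_i}^{k_i-1}L_{it}(u_\bk)},
\]
indexed by $\Z^r$, are mutually inverse.
\end{Corollary}

\begin{proof}
Each relation $\sum_\bn g_{\bk\bn}f_{\bn\bl}=\delta_{\bk\bl}$ involves
finitely many functionals. After rescaling and restricting to a generic
affine hyperplane, we may take them to be part of a family satisfying (G)
and (S$_1$). The case $\bk=\bl$ is trivial. Otherwise use \eqref{cdgl} with
$u=u_\bk$ and $v=u_\bl$. Both $E(u)$ and $E(v)$ are nonzero multiples of
$(1,0,\dots,0)$, so the sum is zero. Divide it by
$D_\bl\Phi_\bk(u_\bk)\Psi_\bl(u_\bl)$.
\end{proof}

\begin{Remark}\rm
For $r=1$ this is \eqref{kr}, up to diagonal factors. Point evaluations on
the spaces of theta functions spanned by
$\theta(yc_1\cdots c_r)\prod_j\theta(y/c_j)$, or by $\prod_j[y,c_j]$, give
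in the same sense Theorems~3.1 and~3.4 of \cite{RS}. The first of these
contains \cite[Thm.~3.1]{S1}.
\end{Remark}

\section{Explicit $A_r$ and $C_r/D_r$ inverses}\label{ex}

Let $y=(y_0,\dots,y_r)$, and write $zq^\bk=(z_jq^{k_j})_j$. All parameters
are generic. We treat two types together.

\emph{Type $A$.} Here $z=(z_0,\dots,z_r)$ and $\bk\in\Lambda$. With $Y,Z$ as
in \eqref{fro} and all indices running from $0$ to $r$, put
\begin{gather*}
\ell(x;z)=\prod_j(1-xz_j),\qquad W(z)=\prod_{i<j}(z_j-z_i),\qquad
D(y)=(1-YZ)W(y),\\
\gamma=(q)_\infty^{2r}\,\vartheta(YZ)\,
\frac{\prod_{i<j}\vartheta(y_i/y_j)\vartheta(z_i/z_j)}
{\prod_{i,j}\vartheta(y_iz_j)}.
\end{gather*}

\emph{Type $C$.} Here $z=(z_1,\dots,z_r)$ and $\bk\in\Z^r$. The indices of
$y$ still run from $0$ to $r$. Put
\begin{gather*}
\ell(x;z)=\prod_j(1-xz_j)(1-x/z_j),\qquad
D(y)=\prod_{i<j}(y_j-y_i)(1-y_iy_j),\\
W(z)=\prod_jz_j^{-r}\prod_{i<j}(z_j-z_i)\prod_{i\le j}(1-z_iz_j),\\
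\gamma=(q)_\infty^{2r}\,
\frac{\prod_{i<j}\vartheta(y_iy_j)\vartheta(y_i/y_j)
\prod_{i\le j}\vartheta(z_iz_j)\prod_{i<j}\vartheta(z_i/z_j)}
{\prod_{i,j}\vartheta(y_iz_j)\vartheta(y_i/z_j)}.
\end{gather*}

\begin{Theorem}[Two families of explicit multilateral inverses]\label{exp}
Let $\sigma_0,\dots,\sigma_r$ be arbitrary permutations of $\Z$, and put
$y_i(t)=y_iq^{\sigma_i(t)}$. In either type, the matrices
\begin{align*}
f_{\bn\bk}&=\frac{D(y_0(n_0),\dots,y_r(n_r))}{\gamma\,D(y)}
\prod_{i=0}^r\frac{\ell(y_i;z)}{\prod_{t=0}^{n_i}\ell(y_i(t);zq^\bk)},\\
g_{\bk\bl}&=\frac{W(zq^\bk)}{W(z)}
\prod_{i=0}^r\prod_{t=0}^{l_i-1}\ell(y_i(t);zq^\bk),
\end{align*}
where $\bn,\bl\in\Lambda$, are two-sided inverses of each other.
\end{Theorem}

\begin{proof}
\emph{The forms.} Define $u=u(z)\in\C^r$ by
\[
\ell(x;z)=\begin{cases}
1+u_1x+\dots+u_rx^r+(-x)^{r+1}Z&\text{in type $A$, with $Z$ fixed},\\
x^r(\eta^r+u_1\eta^{r-1}+\dots+u_r),\quad\eta=x+1/x,&\text{in type $C$}.
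\end{cases}
\]
Every point of $\C^r$ arises in this way. Let $L_{it}$ be
$\ell(y_i(t);z)$, regarded as an affine function of $u$. After normalizing,
$|\alpha_{it}|=O(|q|^{|\sigma_i(t)|})$, so (S$_p$) holds for all $p>0$. By
Vandermonde's formula, the determinant of the $r+1$ affine functions
$\ell(y_i;z)$ is $D(y)$. The determinant of $1$ and $r$ such functions is
also of Vandermonde type. Thus (G) holds. Up to constants, $E_i=e(y_i)$,
where $e(x)=\prod_j\theta(xz_j)$ in type $A$ and $e(x)=\prod_j[x,z_j]$ in
type $C$.

\emph{The fibres.} The values $e(y_0),\dots,e(y_r)$ determine the function
$e$. In type $C$ this follows from \eqref{wei} and Lagrange interpolation.
In type $A$, a nonzero theta function of degree $r+1$ with the multiplier
of $e$ can vanish at all the $y_i$ only if $YZ\in q^\Z$. So two points of
one fibre of $w$ give proportional functions $e$. Comparing zeros, and
using quasi-periodicity for the converse, we find that the fibre through
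$u(z)$ consists of the distinct points $u(zq^\bk)$.

\emph{The Jacobian.} Let $\mathcal J(z)$ be the Jacobian of the $\log w_i$
with respect to $\log z_1,\dots,\log z_r$. We claim that
\begin{equation}\label{jac}
\mathcal J(z)=\pm\gamma\,D(y)W(z)\Big/\prod_i\ell(y_i;z),
\end{equation}
with a sign independent of $q$. In type $A$, put
$\zeta_{ij}=y_iz_j\theta'(y_iz_j)/\theta(y_iz_j)$. Then
$\mathcal J=\det_{1\le i,j\le r}
(\zeta_{ij}-\zeta_{i0}-\zeta_{0j}+\zeta_{00})$, and \eqref{jac} is the
coefficient of $(t-1)^r$ in \eqref{fro}.

In type $C$, \eqref{wei} and column operations give
\[
\mathcal J=\det_{0\le i\le r}\Big(1,\
\frac{z_1\xi'(z_1)}{\xi(z_1)-\xi(y_i)},\ \dots,\
\frac{z_r\xi'(z_r)}{\xi(z_r)-\xi(y_i)}\Big).
\]
This is a Cauchy determinant. Differentiating \eqref{wei} at $y=z$ shows
that $\mu(z)^2z\xi'(z)=-z^{-1}\theta(z^2)(q)_\infty^2$. Hence
\[
\mathcal J=\pm\prod_jz_j^{-1}\theta(z_j^2)(q)_\infty^2\cdot
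\frac{\prod_{i<j}[y_i,y_j]\prod_{i<j}[z_i,z_j]}{\prod_{i,j}[y_i,z_j]},
\]
which is \eqref{jac}.

At $q=0$ we have $\gamma=1$, and the Jacobian of the $\log w_i$ with
respect to $u$ is $D(y)/\prod_i\ell(y_i;z)$. Therefore
$\det(\partial u/\partial\log z)=\pm W(z)$, with the sign in \eqref{jac}.
Since $\mathcal J$ is invariant under $z\mapsto zq^\bk$, we obtain
\[
K(u(zq^\bk))=\frac{\gamma\,D(y)}{\prod_i\ell(y_i;z)}\,
\frac{W(z)}{W(zq^\bk)}\ne0.
\]
So the stated matrices are \eqref{fg}, with $W(zq^\bk)/W(z)$ moved from $f$
to $g$.

\emph{Orthogonality.} Theorem~\ref{main}(i) gives one relation. The map
$z\mapsto w$ is generically a local isomorphism, so part (ii) gives the
other for a dense set of $z$. Its summand is a multiple of
$W(zq^\bk)\prod_j\phi(X_j)$. Here $\phi$ is a rational function of degree
$-r-1$, and $X_j=z_jq^{k_j}$ in type $A$, while
$X_j=z_jq^{k_j}+z_j^{-1}q^{-k_j}$ in type $C$. Since
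$|W(zq^\bk)|\le C\prod_j(1+|X_j|)^r$, the summand is
$O(|q|^{\sum_j|k_j|/2})$, locally uniformly in $z$ away from the poles.
The relation therefore extends by continuity.
\end{proof}

The choices $\sigma_i(t)=\pm t$ give basic hypergeometric matrices. In the
next two corollaries we have cancelled factors between $f$ and $g$, using
$(aq^k)_n=(a)_{n+k}/(a)_k$ and $(a)_{-n}=(-q/a)^nq^{\binom n2}/(q/a)_n$.
In the second, the resulting powers of $q$ split because $\sum_in_i=0$.

\begin{Corollary}[$A_r$ multilateral matrix inverses]\label{cora}
Let $I\subset\{0,\dots,r\}$, and put $\epsilon_i=-1$ for $i\in I$ and
$\epsilon_i=1$ otherwise. In type $A$, the following matrices are mutually
inverse:
\begin{align*}
f_{\bn\bk}&=\frac{D(y_0q^{\epsilon_0n_0},\dots,y_rq^{\epsilon_rn_r})}
{\gamma\,D(y)}\prod_{j=0}^r
\frac{\prod_{i\in I}(y_iz_j)_{k_j-n_i}}
{\prod_{i\notin I}(qy_iz_j)_{k_j+n_i}},\\
g_{\bk\bl}&=\frac{W(zq^\bk)}{W(z)}\prod_{j=0}^r
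\frac{\prod_{i\notin I}(y_iz_j)_{k_j+l_i}}
{\prod_{i\in I}(qy_iz_j)_{k_j-l_i}}.
\end{align*}
\end{Corollary}

\begin{Remark}\rm
For $1\le i\le r$, put $y_i=c_i/x_i$ and $z_i=x_i$, and let $y_0=a/b$ and
$z_0=1/a$. Then $I=\emptyset$ gives \cite[Thm.~3.1]{S3}. Put instead
$y_i=x_i$, $z_i=c_i/x_i$, $y_0=b/c_1\cdots c_r$ and $z_0=a/b$. Then
$I=\{0\}$ gives the transposes of the matrices in \cite[Thm.~3.3]{S3}. Both
identifications are up to diagonal factors. We have not found the cases
$2\le\#I\le r-1$ in the literature.
\end{Remark}

\begin{Corollary}[A two-sided $C_r/D_r$ multilateral matrix inverse]
\label{corc}
In type $C$, the following matrices are mutually inverse for every $r$:
\begin{align*}
f_{\bn\bk}&=\frac{D(yq^\bn)}{\gamma\,D(y)}\prod_{i=0}^r\prod_{j=1}^r
\frac{(z_j/y_i)_{k_j-n_i}}{(qy_iz_j)_{k_j+n_i}},\\
g_{\bk\bl}&=q^{(r+1)(k_1+\dots+k_r)}\frac{W(zq^\bk)}{W(z)}
\prod_{i=0}^r\prod_{j=1}^r
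\frac{(y_iz_j)_{k_j+l_i}}{(qz_j/y_i)_{k_j-l_i}}.
\end{align*}
\end{Corollary}

\begin{Remark}\rm
Put $z_i=\sqrt a\,x_i$ and $y_i=c_i/(\sqrt a\,x_i)$ for $1\le i\le r$, and
$y_0=\sqrt a/b$. Move the power $q^{(1-2r)(n_1+\dots+n_r)}$ arising in
$D(yq^\bn)/D(y)$ from $f$ to $g$. Then $g$ is the matrix of
\cite[Thm.~3.5]{S3}, while our $f_{\bn\bk}$ is the entry printed there
multiplied by
\begin{equation}\label{miss}
\prod_{1\le i<j\le r}
\frac{1-c_ic_jq^{n_i+n_j}/ax_ix_j}{1-c_ic_j/ax_ix_j}.
\end{equation}
(We refer to the arXiv version of \cite{S3}.) The factor \eqref{miss} is
already needed for the left-inverse property. This can also be seen from
Gustafson's $C_r$ summation, as quoted in \cite[Prop.~2.8]{S3}: on the
diagonal it produces $\prod_{i<j}\vartheta(c_ic_jq^{n_i+n_j}/ax_ix_j)$,
whose dependence on $\bn$ is a monomial divided by \eqref{miss}.

The absence of \eqref{miss} accounts for the failure of the right-inverse
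relation noted in \cite[Rem.~3.6]{S3}. With the factor inserted, the series
left unevaluated there has a closed form. By Theorem~\ref{exp}, for all
$\bk\in\Z^r$,
\[
\sum_{\bn\in\Lambda}\frac{D(yq^\bn)}{D(y)}\prod_{i=0}^r\prod_{j=1}^r
\frac{(y_iz_jq^{k_j},y_iq^{-k_j}/z_j)_{n_i}}{(qy_iz_j,qy_i/z_j)_{n_i}}
=\gamma\,\delta_{\bk\mathbf0}.
\]
\end{Remark}

\begin{appendix}
\section{}

We prove Theorem~\ref{main}(iii) by inserting Latt\`es maps at widely
separated scales. Let $2/r<p\le1$, and fix $\beta$ with $2/p<\beta<r$.

Let $\wp$ be the Weierstrass function of $\Gamma=\Z[\sqrt{-1}]$. Choose
non-torsion points $z',z''$ with $\wp(z')\ne\wp(z'')$, and put
$h=(\wp-\wp(z'))/(\wp-\wp(z''))$. Define
\[
A_m(x)=\prod_{\omega\in\Gamma/m\Gamma}
\Big(1-\wp\Big(\frac{z'+\omega}m\Big)x\Big),
\]
and define $B_m$ in the same way with $z''$. The values of $\wp$ occurring
here are finite and nonzero, and the sum of the $p$th powers of their
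moduli is $O(m^2\log m)$. Comparing divisors and the values at $z=0$ gives
\[
(A_m/B_m)\big(1/\wp(z)\big)=h(mz).
\]

We fill each of the $r+1$ sequences in the order $t=0,1,-1,2,\dots$,
beginning with any forms $L_{i0}$ that satisfy (G). At stage $k\ge1$, let
$P_0,\dots,P_r$ be the products of the forms chosen so far. They have equal
degrees. For large $m$ and $\rho=m^\beta$, append $rm^2$ forms to each
sequence, so as to multiply
\[
P_0\ \text{ by }\ \prod_{j=1}^rB_m(u_j/\rho),\qquad
P_i\ \text{ by }\ A_m(u_i/\rho)\prod_{j\ne i}B_m(u_j/\rho)\quad(i\ge1).
\]
The new vectors satisfy $\sum|\alpha|^p=O(m^{2-\beta p}\log m)$, which
tends to $0$.

Choose a closed polydisc $U$ in $z$-space such that
$z\mapsto x=(1/\wp(z_j))_j$ is biholomorphic near $U$, and such that the
leading homogeneous parts of the $P_i$ do not vanish on its image. As
$m\to\infty$, the functions $V_i(z)=P_i(\rho x)/P_0(\rho x)$ converge
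uniformly near $U$ to functions without zeros. At $u=\rho x$ the new
quotients are $w_i=h(mz_i)V_i(z)$.

Let $1/k\le|\tau_i|\le k$ for all $i$. In what follows, constants may
depend on $k$ and on earlier stages, but not on $m$ or $\tau$. There are at
least $cm^{2r}$ points $z^0\in(\Gamma/m)^r$ in the concentric polydisc of
half the size of $U$. For each of them, put $z=z^0+\zeta/m$. The equations
$w=\tau$ become
\[
h(\zeta_i)=\tau_i/V_i(z^0+\zeta/m)=\tau_i/V_i(z^0)+O(1/m),
\]
for bounded $\zeta$. The numbers $\tau_i/V_i(z^0)$ stay in a compact subset
of $\C^*$. By compactness there are finitely many closed discs, free of
zeros and poles of $h$, with the following property: each of these numbers
is attained by $h$ inside one of the discs, and is at distance at least $c$
from the values of $h$ on the boundary of that disc. For large $m$, fact
(c) gives a solution in the corresponding product of discs.

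A solution arises from only boundedly many $z^0$, so we obtain at least
$cm^{2r}$ distinct points $u$ with $w(u)=\tau$. At each of them
$|u|\le C\rho$ and $|K|\le C(m/\rho)^r$. For $\bn=\bl=\mathbf0$ we have
$R=1/\prod_iL_{i0}$, so $|R|\ge c\rho^{-r-1}$. The sum of $|R/K|$ over
these points is therefore at least
\[
c\,m^{2r}\rho^{-r-1}(\rho/m)^r=c\,m^{r-\beta},
\]
which exceeds $k$ for large $m$.

For fixed $m$, this argument uses finitely many closed polydiscs, on which
none of the forms chosen so far vanishes. It remains valid, uniformly in
$\tau$, if the $w_i$ are multiplied by functions close enough to $1$ on a
neighbourhood of these polydiscs. We may thus perturb the new forms
slightly to achieve (G). We then take $m$ so large at each later stage that
all earlier estimates survive, and that stage $k$ adds at most $2^{-k}$ to
$\sum|\alpha|^p$.

The resulting family satisfies (G) and (S$_p$). For every regular $\tau$ we
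have $\sum_{u\in N_\tau}|R/K|\ge k$ for all large $k$, which proves
(iii).\qed
\end{appendix}

\begin{thebibliography}{99}

\bibitem{BM} G.~Bhatnagar and S.~C.~Milne, Generalized bibasic
hypergeometric series and their $U(n)$ extensions, \emph{Adv. Math.}
\textbf{131} (1997), 188--252.

\bibitem{Ca} J.~A.~Carlson, A moving lemma for the transcendental Bezout
problem, \emph{Ann. of Math.} \textbf{103} (1976), 305--330.

\bibitem{CLN} S.~S.~Chern, H.~I.~Levine and L.~Nirenberg, Intrinsic norms
on a complex manifold, in \emph{Global Analysis}, Univ. Tokyo Press, 1969,
119--139.

\bibitem{Cl} D.~N.~Clark, One dimensional perturbations of restricted
shifts, \emph{J. Analyse Math.} \textbf{25} (1972), 169--191.

\bibitem{F} G.~Frobenius, \"Uber die elliptischen Functionen zweiter Art,
\emph{J. Reine Angew. Math.} \textbf{93} (1882), 53--68.

\bibitem{GaR} S.~R.~Garcia and W.~T.~Ross, Model spaces: a survey,
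arXiv:1312.5018.

\bibitem{K} C.~Krattenthaler, A new matrix inverse, \emph{Proc. Amer. Math.
Soc.} \textbf{124} (1996), 47--59.

\bibitem{RS} H.~Rosengren and M.~J.~Schlosser, Multidimensional matrix
inversions and elliptic hypergeometric series on root systems,
\emph{SIGMA} \textbf{16} (2020), 088.

\bibitem{S1} M.~Schlosser, Multidimensional matrix inversions and $A_r$ and
$D_r$ basic hypergeometric series, \emph{Ramanujan J.} \textbf{1} (1997),
243--274.

\bibitem{S2} M.~Schlosser, Inversion of bilateral basic hypergeometric
series, \emph{Electron. J. Combin.} \textbf{10} (2003), \#R10.

\bibitem{S3} M.~J.~Schlosser, Multilateral inversion of $A_r$, $C_r$ and
$D_r$ basic hypergeometric series, \emph{Ann. Comb.} \textbf{13} (2009),
341--363; arXiv:math/0608742.

\bibitem{S4} M.~J.~Schlosser, A family of orthogonal functions on the unit
circle and a new multilateral matrix inverse, arXiv:2412.03559.

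\end{thebibliography}

\end{document}
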